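\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\att}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Growth and limit laws of random matrix products without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of a product of independent random matrices is described by the theorems of Furstenberg--Kesten and Oseledets, provided that the logarithm of the norm of a factor is integrable. We find what replaces these theorems when it is not. For strongly irreducible unimodular matrices with an arbitrary non--integrable law, the log--norm of the product divided by the sum of the log--norms of the factors tends to one almost surely. The spectral radius obeys the same law, and a multiplicative ergodic theorem holds when the exterior powers are strongly irreducible too. We also give the necessary and sufficient condition for the log--norm of the product to have a non--degenerate limit distribution. The proofs use a stochastic normalisation and the fact that a large cancellation in the product requires two large factors close to each other.
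\end{abstract}

\maketitle

\section{Introduction}

Products of random matrices govern waves in disordered media, populations in random environments, and linear recursions with random coefficients. Since the work of Bellman \cite{Bellman}, a guiding aim of their theory has been to recover for a product $G_n=g_n\cdots g_1$ of independent and identically distributed (i.i.d.) matrices the limit theorems that are known for sums. The law of large numbers was found by Furstenberg and Kesten \cite{FK} and refined into the multiplicative ergodic theorem by Oseledets \cite{Oseledets}. Both results need a first moment of $\ln\|g_1\|$, and so do the recent strong laws for the spectral radius \cite{AS} and for the entries \cite{Peneau1}. The central limit theorem, which Le Page \cite{LePage} obtained under an exponential moment, was proven under a second moment by Benoist and Quint \cite{BQ}.

For sums, the classical theory goes further: it covers every distribution and its conditions are necessary as well as sufficient. Two questions arise for products. How does a single realisation of $G_n$ grow when $\ln\|g_1\|$ is not integrable? For exactly which distributions does $\ln\|G_n\|$ have a limit law after centring and rescaling?

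The available answers are partial. Hennion and Herv\'e \cite{HH} obtained stable limits for positive matrices, where no cancellation can occur. For invertible matrices the strongest results are due to P\'eneau, who adapted the pivoting technique of Gou\"ezel \cite{Gouezel}. He proved, with no moment assumption, that a strongly irreducible and proximal product contracts directions exponentially fast \cite{Peneau1}. This bounds $\ln\|G_n\|$ from below by a multiple of $n$, but does not identify a superlinear growth. He also established convergence to stable laws \cite{Peneau2}, through a weak law of large numbers for the difference between $\sum_{i\le n}\ln\|g_i\|$ and $\ln\|G_n\|$. When $\ln\|g_1\|$ has a moment of some order $q>0$, he showed that this difference behaves like a sum of variables with a moment of order $2q$. In the related setting of isometries of hyperbolic spaces, Choi \cite{Choi} proved that the central limit theorem forces a second moment.

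The first question meets an obstacle that is already present for sums: a sum of positive i.i.d.\ variables with infinite mean is never almost surely equivalent to a deterministic sequence \cite{Feller46,CR}. Zamparo \cite{Zamparo} got around this obstacle in a study of empirical moments of stable L\'evy processes. His idea was to divide one divergent sum by another one built from the same sample. The discrepancy between the two is governed by the second largest increment in a time window, whose tail is of the order of the square of the original tail. It is therefore negligible with respect to a deterministic threshold that the denominator eventually exceeds.

Here we carry this idea over to matrices and answer both questions for strongly irreducible unimodular products. We assume neither a moment, nor regularity of the tails, nor proximality. We prove that $\ln\|G_n\|$ is almost surely equivalent to $\sum_{i\le n}\ln\|g_i\|$ whenever the first moment is infinite (Theorem \ref{th:main}), and we derive the corresponding multiplicative ergodic theorem (Theorem \ref{th:met}). We also prove that, when the second moment is infinite, these two quantities have the same limit distributions along every subsequence, up to centring. This yields the necessary and sufficient condition for a limit law and the converse of the theorem of Benoist and Quint (Theorem \ref{th:law}). To our knowledge, the almost sure laws for infinite mean and the necessity statements are new.

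Section \ref{sec:general} sets the notation and introduces the loss of norm in a product. Section \ref{sec:irr} states three estimates on this loss, applies them to limit distributions, and then turns to almost sure growth. Section \ref{sec:concl} discusses the scope of the results. The three estimates are proven in the appendices.

\section{Growth of matrix products and loss of norm}
\label{sec:general}

Let $\{g_n\}_{n\in\mathbb{Z}}$ be i.i.d.\ real $d\times d$ matrices, with $d\ge2$. We take them {\it unimodular}, meaning that $|\det g_n|=1$. Any invertible matrix becomes unimodular after division by a scalar. For a matrix $A$ we denote by $\|A\|=s_1(A)\ge\cdots\ge s_d(A)$ the singular values and by $\rho(A)=\rho_1(A)\ge\cdots\ge\rho_d(A)$ the moduli of the eigenvalues, and we set $s_{d+1}(A):=0$. A unimodular matrix satisfies
\begin{equation}
\|A\|\ge1\qquad\mbox{and}\qquad\|A^{-1}\|\le\|A\|^{d-1}.
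\label{inverse}
\end{equation}
For integers $x\le y$ we write $G_{x,y}:=g_y\cdots g_{x+1}$, the empty product being the identity, and $G_n:=G_{0,n}$. The scalar quantities to be compared with these products are
\begin{equation*}
\fl X_n:=\ln\|g_n\|\ge0,\qquad S_n:=\sum_{i=1}^nX_i,\qquad \xi_n:=1+X_n,\qquad \sigma_{x,y}:=\sum_{i=x+1}^y\xi_i .
\end{equation*}
If $\att[X_1]<\infty$, then $n^{-1}\ln\|G_n\|$ converges almost surely (a.s.) to a constant $\gamma$, the {\it Lyapunov exponent} \cite{FK}.

For $x\le y\le z$ we define the {\it loss} at $y$ as
\begin{equation*}
D(x,y,z):=\ln\|G_{y,z}\|+\ln\|G_{x,y}\|-\ln\|G_{x,z}\|\ge0 .
\end{equation*}
The {\it total loss} up to time $n$ is
\begin{equation}
\Delta_n:=S_n-\ln\|G_n\|=\sum_{i=1}^nD(0,i-1,i).
\label{total}
\end{equation}
It is non--decreasing in $n$. Throughout, $m_n$ is a median of $\Delta_n$, so that $m_0=0$.

Since moments may not exist, we compare losses with log--norms by means of truncated moments. For $q>0$ and $t>0$ we set
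\begin{eqnarray*}
U_q(t)&:=&\att\bigl[\min\{(\xi_1/t)^q,1\}\bigr],\\
V_q(t)&:=&\sup_{x\le y\le z}\att\bigl[\min\{(D(x,y,z)/t)^q,1\}\bigr],\\
V_\infty(t)&:=&\sup_{x\le y\le z}\prob[D(x,y,z)>t].
\end{eqnarray*}
The function $U_q$ is positive, continuous, and non--increasing. It equals $1$ at $t=1$ and vanishes at infinity.

\section{The case of strongly irreducible matrices}
\label{sec:irr}

Let $\Gamma$ be the smallest closed semigroup containing the identity and the support of the law of $g_1$. It is {\it strongly irreducible} if it leaves invariant no finite union of proper non--zero subspaces of $\mathbb{R}^d$. This property is preserved by transposition \cite{BL}. {\it In the whole section and in the appendices we assume that $\Gamma$ is strongly irreducible and unbounded.} In particular $\prob[X_1>0]>0$, so the strong law of large numbers gives, for each $q>0$,
\begin{equation}
\sum_{i=1}^n\xi_i^q=O\Biggl(\sum_{i=1}^nX_i^q\Biggr)\qquad\mbox{a.s.}
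\label{xiX}
\end{equation}

\subsection{Main properties}

Let $\overline{\Gamma}$ be the closure of $\{tA:t\in\mathbb{R},A\in\Gamma\}$ in the space of all $d\times d$ matrices. It is a semigroup. The {\it index} $p$ of $\Gamma$ is the smallest rank of a non--zero element of $\overline{\Gamma}$. Our estimates start from the following qualitative theorem of Guivarc'h and Raugi \cite{GR}, which involves no moment condition (see \cite{BL}, Theorem III.3.1 of Part A).

\begin{theorem}
\label{th:GR}
There is a random subspace $R$ of dimension $p$ such that, almost surely, every limit point of $g_1\cdots g_n/\|g_1\cdots g_n\|$ has range $R$. Moreover, $\prob[v\perp R]=0$ for each vector $v\ne0$.
\end{theorem}

Our first lemma, proven in \ref{app:1}, makes this theorem quantitative. A window of $\ell$ random factors brings any given matrix into general position, at a cost measured by the log--norms in the window itself. Because the cost is allowed to be random, the probability of failure is exponentially small whatever the tails are.

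\begin{lemma}
\label{lem:1}
There are positive constants $C$ and $c$ such that, for all $\ell\ge1$ and $A\in\Gamma$,
\begin{equation*}
\prob\Bigl[\rho(G_\ell A)<\ee^{-C\sigma_{0,\ell}}\|A\|\Bigr]\le C\ee^{-c\ell}.
\end{equation*}
\end{lemma}

A loss at $y$ can be bounded by using either the window that precedes $y$ or the one that follows it. It is thus controlled by the smaller of two independent sums, which takes the place of the second largest increment of \cite{Zamparo}. The consequences are collected in the next lemma, proven in \ref{app:2}. They express the gain of moments found in \cite{Peneau2} in a form that applies to every distribution.

\begin{lemma}
\label{lem:2}
For each $q>0$ there is a constant $K$ such that, for all $t>0$,
\begin{equation*}
V_\infty(t)\le K\,U_q(t)^{3/2}\qquad\mbox{and}\qquad V_q(t)\le K\,U_q(t).
\end{equation*}
If $\att[X_1^q]=\infty$, then $\lim_{t\uparrow\infty}V_q(t)/U_q(t)=0$.
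\end{lemma}

The third lemma, proven in \ref{app:3}, passes from single losses to the fluctuations of the total loss.

\begin{lemma}
\label{lem:3}
For all $N\ge1$ and $t>0$,
\begin{equation*}
\prob\Bigl[\max_{n\le N}|\Delta_n-m_n|>7t\Bigr]\le320\,N\,V_2(t).
\end{equation*}
\end{lemma}

\subsection{Limit distributions}

Under our standing assumptions, Benoist and Quint (\cite{BQ}, Theorem 1.1) proved that $(\ln\|G_n\|-n\gamma)/\sqrt n$ converges in law to a non--degenerate Gaussian variable if $\att[X_1^2]<\infty$. The next theorem describes all the remaining cases. The sufficiency in part (ii) overlaps with \cite{BQ} and \cite{Peneau2}.

\begin{theorem}
\label{th:law}
{\upshape (i)} Assume that $\att[X_1^2]=\infty$, and let $a_n>0$ and $b_n$ be any constants. Along any subsequence of the integers,
\begin{equation}
\frac{\ln\|G_n\|+m_n-b_n}{a_n}\qquad\mbox{and}\qquad\frac{S_n-b_n}{a_n}
\label{two}
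\end{equation}
either both converge in law to the same limit or both fail to converge.

{\upshape (ii)} There exist constants $a_n>0$ and $b_n$ such that $(\ln\|G_n\|-b_n)/a_n$ has a non--degenerate limit law if and only if $t\mapsto\att[X_1^2;X_1\le t]$ is regularly varying at infinity with index $2-\alpha$ for some $\alpha\in(0,2]$. The limit is then stable with index $\alpha$.

{\upshape (iii)} If $(\ln\|G_n\|-b_n)/\sqrt n$ is tight along some subsequence for some constants $b_n$, then $\att[X_1^2]<\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:law}}

Assume that $\att[X_1^2]=\infty$ and choose $c_n$ so that $nU_2(c_n)=1$. Then $c_n\to\infty$ and
\begin{equation}
\frac{c_n^2}{n}=\att\bigl[\min\{\xi_1^2,c_n^2\}\bigr]\longrightarrow\infty .
\label{cn}
\end{equation}
For $0<\varepsilon\le1$ we have $nV_2(\varepsilon c_n)\le\varepsilon^{-2}V_2(c_n)/U_2(c_n)$, which tends to zero by Lemma \ref{lem:2}. Lemma \ref{lem:3} therefore shows that
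\begin{equation}
\frac{\Delta_n-m_n}{c_n}\longrightarrow0\qquad\mbox{in probability.}
\label{weak}
\end{equation}

We claim that, in contrast, no choice of constants $b_n$ and of a subsequence makes $(S_n-b_n)/c_n$ tend to zero in probability. Suppose that one does, and let $\varphi\ge0$ be the characteristic function of $X_1-X_2$. Along the subsequence, $\varphi(\zeta/c_n)^n\to1$ uniformly for $\zeta\in[0,1]$, and hence $n[1-\varphi(\zeta/c_n)]\to0$ uniformly. We integrate over $\zeta$ and recall that $1-\sin(u)/u$ is bounded from below by a positive multiple of $\min\{u^2,1\}$. This gives
\begin{equation*}
n\,\att\bigl[\min\{(X_1-X_2)^2/c_n^2,1\}\bigr]\longrightarrow0 .
\end{equation*}
Pick $h$ with $\prob[X_2\le h]\ge1/2$. On this event, which is independent of $\xi_1$, we have $\xi_1\le|X_1-X_2|+1+h$. It follows that
\begin{equation*}
1=nU_2(c_n)\le4n\,\att\bigl[\min\{(X_1-X_2)^2/c_n^2,1\}\bigr]+2(1+h)^2\frac{n}{c_n^2}.
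\end{equation*}
By (\ref{cn}) the right--hand side tends to zero, and the claim is proven.

Suppose now that one of the two sequences (\ref{two}) is tight along a subsequence. Then $\liminf a_n/c_n>0$ along it. Otherwise, along a further subsequence, the numerator of that sequence divided by $c_n$ would tend to zero in probability. As the two numerators differ by $\Delta_n-m_n$, this would contradict the claim in view of (\ref{weak}). A second use of (\ref{weak}) now shows that the difference of the two sequences tends to zero in probability, which proves (i). By (\ref{cn}) the choice $a_n=\sqrt n$ is incompatible with $\liminf a_n/c_n>0$, which proves (iii).

If $\att[X_1^2]=\infty$, then (ii) follows from (i). Indeed, the condition in (ii) is the classical criterion for a non--negative variable to be attracted by a stable law of index $\alpha$, and only stable laws have a domain of attraction (\cite{Feller}, Chapter XVII.5). If $\att[X_1^2]<\infty$, then the condition holds with $\alpha=2$ and the Gaussian limit is provided by \cite{BQ}.

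\subsection{Almost sure growth}

Limit distributions do not tell how a single realisation of the product grows. Our main result does so by taking the random sum $S_n$ as the unit of measure. Set
\begin{equation*}
\nu:=\cases{
\gamma/\att[X_1] & if $\att[X_1]<\infty$;\\
1 & if $\att[X_1]=\infty$.\\
}
\end{equation*}

\begin{theorem}
\label{th:main}
Let $\{g_n\}$ be i.i.d.\ unimodular matrices whose semigroup $\Gamma$ is strongly irreducible and unbounded. Then, for each vector $v\ne0$,
\begin{equation*}
\lim_{n\uparrow\infty}\frac{\ln\|G_n\|}{S_n}=\lim_{n\uparrow\infty}\frac{\ln\|G_nv\|}{S_n}=\lim_{n\uparrow\infty}\frac{\ln\rho(G_n)}{S_n}=\nu\qquad\mbox{a.s.}
\end{equation*}
\end{theorem}

The regime $\att[X_1]<\infty$ is known \cite{FK,BL,AS}. In the other regime the limit is universal, and the normalisation cannot be made deterministic. Indeed, a sequence $a_n$ with $\ln\|G_n\|/a_n\to1$ a.s.\ would also satisfy $S_n/a_n\to1$ a.s., which is excluded by the theorem of Chow and Robbins \cite{CR}.

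The remaining singular values are reached through the exterior powers $\wedge^kg_n$. The hypothesis below holds, for instance, when $\Gamma$ is Zariski dense in $\mathrm{SL}(d,\mathbb{R})$. For $d=2$ it is just strong irreducibility.

\begin{theorem}
\label{th:met}
Assume that $\att[X_1]=\infty$ and that $\Gamma$ acts strongly irreducibly on $\wedge^k\mathbb{R}^d$ for $1\le k<d$. Set $S_n^{(k)}:=\sum_{i=1}^n\ln s_k(g_i)$. For almost every sample there are subspaces $\mathbb{R}^d=F_1\supset\cdots\supset F_{d+1}=\{0\}$, with $\dim F_k=d+1-k$, such that for all $k\le d$ and all $v\in F_k\setminus F_{k+1}$ each of the quantities
\begin{equation*}
\ln s_k(G_n),\qquad\ln\rho_k(G_n),\qquad\ln\|G_nv\|
\end{equation*}
equals $S_n^{(k)}+o(S_n)$ as $n\uparrow\infty$.
\end{theorem}

Both theorems rest on the following proposition. Its first part also bounds the fluctuations of the total loss by the empirical norm of the $X_i$'s of any order below two.

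\begin{proposition}
\label{prop}
For every $q\in(0,2)$,
\begin{equation*}
\lim_{n\uparrow\infty}\frac{\Delta_n-m_n}{\bigl(\sum_{i=1}^nX_i^q\bigr)^{1/q}}=0\qquad\mbox{a.s.}
\end{equation*}
If $\att[X_1]=\infty$, then $\lim_{n\uparrow\infty}\Delta_n/S_n=0$ a.s.
\end{proposition}

Let us deduce Theorem \ref{th:main}. The limit of $\ln\|G_n\|/S_n$ is given by the proposition if $\att[X_1]=\infty$, and by \cite{FK} and the strong law of large numbers otherwise. Next, we apply Theorem \ref{th:GR} to the transposed matrices, whose product $g_1^{\mathsf T}\cdots g_n^{\mathsf T}$ is $G_n^{\mathsf T}$. It shows that a.s.\ no limit point of $G_n/\|G_n\|$ annihilates $v$. Hence $\inf_n\|G_nv\|/\|G_n\|>0$ a.s., and the second limit follows because $S_n\to\infty$.

For the spectral radius, set $\ell(n):=\lceil\ln^2n\rceil$ and note that $\rho(G_n)=\rho(G_{\ell(n)}G_{\ell(n),n})$, where the two factors are independent. By Lemma \ref{lem:1} and the Borel--Cantelli lemma, a.s.\ for all large $n$
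\begin{equation*}
\|G_n\|\ge\rho(G_n)\ge\ee^{-C\sigma_{0,\ell(n)}}\|G_{\ell(n),n}\|\ge\ee^{-(C+1)\sigma_{0,\ell(n)}}\|G_n\|.
\end{equation*}
By exchangeability, $\att[\sigma_{0,\ell(2N)}/\sigma_{0,N}]=\ell(2N)/N$ for large $N$, and this is summable over the powers of two. Thus $\sigma_{0,\ell(n)}/\sigma_{0,n}\to0$ a.s.\ by monotonicity, and the third limit follows from (\ref{xiX}).

\subsection{Proof of Proposition \ref{prop}}
\label{sec:proofprop}

As in \cite{Zamparo}, we separate the numerator from the denominator by a deterministic threshold, and we bound the denominator through its Laplace transform. Since the tails are arbitrary, the threshold is defined implicitly. Fix $q\in(0,2)$, let $N$ run over the powers of two, and choose $t_N$ and $\lambda_N$ so that
\begin{equation*}
U_q(t_N)=N^{-3/4}\qquad\mbox{and}\qquad\lambda_N=t_N\,N^{1/(4q)}.
\end{equation*}
Clearly $t_N\to\infty$.

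We begin with the denominator. The variables $\eta_i:=\min\{(\xi_i/t_N)^q,1\}$ are i.i.d.\ with mean $N^{-3/4}$ and satisfy $\ee^{-\eta_i}\le1-\eta_i/2$. Markov's inequality gives
\begin{equation*}
\prob\Biggl[\sum_{i=1}^N\eta_i\le\frac{N^{1/4}}{4}\Biggr]\le\ee^{N^{1/4}/4}\biggl(1-\frac{N^{-3/4}}{2}\biggr)^N\le\ee^{-N^{1/4}/4}.
\end{equation*}
Therefore, a.s.\ for all large $N$,
\begin{equation}
\sum_{i=1}^N\xi_i^q\ge\frac{\lambda_N^q}{4}.
\label{denominator}
\end{equation}

As for the numerator, fix $\varepsilon>0$. Distinguishing whether a loss exceeds $t_N$ or not, and using $q<2$, we find
\begin{equation*}
V_2(\varepsilon\lambda_N)\le V_\infty(t_N)+\biggl(\frac{t_N}{\varepsilon\lambda_N}\biggr)^2V_q(t_N).
\end{equation*}
Lemma \ref{lem:2} then yields
\begin{equation*}
NV_2(\varepsilon\lambda_N)\le KN^{-1/8}+K\varepsilon^{-2}N^{1/4-1/(2q)}.
\end{equation*}
Both exponents are negative, so the bound is summable over the powers of two. By Lemma \ref{lem:3}, the Borel--Cantelli lemma, and the arbitrariness of $\varepsilon$,
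\begin{equation}
\max_{n\le2N}|\Delta_n-m_n|=o(\lambda_N)\qquad\mbox{a.s.}
\label{numerator}
\end{equation}
Taking $N\le n<2N$ and combining (\ref{xiX}), (\ref{denominator}), and (\ref{numerator}) proves the first assertion.

Now let $q=1$ and $\att[X_1]=\infty$. We truncate the terms of (\ref{total}) at $t_N$ and use $Nt_N/\lambda_N=1/U_1(t_N)$ to obtain
\begin{equation*}
\prob[\Delta_{2N}>\varepsilon\lambda_N]\le2NV_\infty(t_N)+\frac{2}{\varepsilon}\,\frac{V_1(t_N)}{U_1(t_N)}.
\end{equation*}
The right--hand side tends to zero by Lemma \ref{lem:2}, whence $m_{2N}=o(\lambda_N)$. By (\ref{numerator}), $\Delta_{2N}=o(\lambda_N)$ a.s. Since $0\le\Delta_n\le\Delta_{2N}$ for $N\le n<2N$, the second assertion follows from (\ref{xiX}) and (\ref{denominator}).

\subsection{Proof of Theorem \ref{th:met}}

Recall that $\|\wedge^kA\|=s_1(A)\cdots s_k(A)$ and $\rho(\wedge^kA)=\rho_1(A)\cdots\rho_k(A)$. The function $k\mapsto\ln\|\wedge^kg_n\|$ is concave, vanishes at $0$ and $d$, and equals $X_n$ at $1$. Hence
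\begin{equation}
\frac{X_n}{d-1}\le\ln\|\wedge^kg_n\|\le kX_n\qquad\mbox{for }1\le k<d.
\label{wedge}
\end{equation}
Theorem \ref{th:main} thus applies to the unimodular matrices $\wedge^kg_n$, with $\nu=1$. It shows that $\ln\|\wedge^kG_n\|$ and $\ln\rho(\wedge^kG_n)$ both equal $S_n^{(1)}+\cdots+S_n^{(k)}+o(S_n)$ a.s. This is trivially true for $k=0$ and $k=d$ as well. Taking differences gives the assertions on $s_k$ and $\rho_k$.

It remains to construct the subspaces. Let $D_k$ be the loss associated with the matrices $\wedge^kg_n$, so that $D_0=D_d=0$. Take $t_N$ as in Section \ref{sec:proofprop} with $q=1$, and put $h_n:=t_N$ for $N\le n<2N$. By (\ref{xiX}) and (\ref{denominator}), $h_n=o(S_n)$ a.s. By Lemma \ref{lem:2} and (\ref{wedge}),
\begin{equation*}
\prob[D_k(0,n,T)>h_n]=O(n^{-9/8})
\end{equation*}
uniformly in $T\ge n$. Consequently, the event
\begin{equation}
D_k(0,n,T)\le h_n\qquad\mbox{for all }k\mbox{ and all }n_0\le n\le T
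\label{good}
\end{equation}
has probability $1-O(n_0^{-1/8})$ uniformly in $T$. By Fatou's lemma, the same bound holds for the probability that it occurs for infinitely many $T$. So, almost surely, there is an $n_0$ such that (\ref{good}) holds for infinitely many $T$.

Fix one such $T$ and choose orthonormal bases $\{e_k\}$ and $\{e_k'\}$ with $G_Te_k=s_k(G_T)e_k'$. Given $n_0\le n\le T$, choose a third orthonormal basis $\{f_k\}$ such that $G_n$ maps the span of $e_k,\ldots,e_d$ onto that of $f_k,\ldots,f_d$ for each $k$. In these bases both factors of $G_T=G_{n,T}G_n$ are lower triangular, so their leading principal minors multiply. Let $\mu_k$ be the absolute value of the leading principal minor of order $k$ of $G_n$, with $\mu_0:=1$. Then $\|\wedge^kG_T\|\le\mu_k\|\wedge^kG_{n,T}\|$, and (\ref{good}) gives
\begin{equation*}
\ee^{-h_n}\|\wedge^kG_n\|\le\mu_k\le\|\wedge^kG_n\|.
\end{equation*}
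Let $v$ belong to the span of $e_k,\ldots,e_d$. The component of $G_nv$ along $f_k$ has modulus $(\mu_k/\mu_{k-1})|\langle v,e_k\rangle|$. Moreover, looking at the components along $f_1\wedge\cdots\wedge f_{k-1}\wedge f_j$ with $j\ge k$, we see that
\begin{equation*}
\mu_{k-1}\|G_nv\|\le\|G_ne_1\wedge\cdots\wedge G_ne_{k-1}\wedge G_nv\|\le\|\wedge^kG_n\|\,\|v\|.
\end{equation*}
Together these facts give
\begin{equation}
\ee^{-h_n}s_k(G_n)\,|\langle v,e_k\rangle|\le\|G_nv\|\le\ee^{h_n}s_k(G_n)\,\|v\|.
\label{sandwich}
\end{equation}
The basis $\{e_k\}$ depends on $T$ but not on $n$. We let $T$ diverge along a sequence on which (\ref{good}) holds and this basis converges. Then (\ref{sandwich}) holds for the limit basis and all $n\ge n_0$. Define $F_k$ as the span of its vectors $e_k,\ldots,e_d$. If $v\in F_k\setminus F_{k+1}$, then $\langle v,e_k\rangle\ne0$, and therefore $\ln\|G_nv\|=\ln s_k(G_n)+o(S_n)$. This completes the proof.

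\section{Conclusions}
\label{sec:concl}

We have determined the almost sure growth and the limit laws of strongly irreducible unimodular products for every distribution of the factors. Non--commutativity affects the Lyapunov exponent when the first moment is finite, and the limiting variance when the second moment is finite. Once the corresponding moment diverges, the product behaves at that order like the scalar sum of the log--norms of its factors.

Strong irreducibility cannot be weakened to irreducibility. Let $g_1$ be, with equal probabilities, either the rotation of the plane by $\pi/2$ or $\mathrm{diag}(\ee^Y,\ee^{-Y})$, where $Y$ is a standard Cauchy variable. No line is invariant. Given that $k$ of the first $n$ factors are diagonal, $\ln\|G_n\|$ is distributed as $k|Y|$, while $S_n/n\to\infty$. Hence $\ln\|G_n\|/S_n$ tends to zero in probability.

Independence enters our proofs through the squaring of tails and through the selection of well--placed blocks in a window. Finding which forms of dependence preserve these two mechanisms is a natural next problem.

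\appendix
\section*{Appendices}

\section{Proof of Lemma 1}
\label{app:1}

We look for two blocks of factors that are nearly of rank $p$ and are well aligned with what surrounds them. The use of aligned blocks is borrowed from the pivoting technique \cite{Gouezel,Peneau1}. As only one pair is needed here, it can be found by counting. For non--zero matrices set
\begin{equation*}
\theta(A_1,\ldots,A_k):=\frac{\|A_1\cdots A_k\|}{\|A_1\|\cdots\|A_k\|},
\end{equation*}
and fix $\delta:=4^{-6}$.

{\it Alignment of one block.} There is an $\varepsilon>0$ such that, for all large $r$ and uniformly in $A\ne0$,
\begin{equation}
\prob[\theta(A,G_r)<\varepsilon]\le\delta\qquad\mbox{and}\qquad\prob[\theta(G_r,A)<\varepsilon]\le\delta.
\label{align}
\end{equation}
To see this, note that $G_r$ has the law of $H_r:=g_1\cdots g_r$, and that $\|AH_r\|\ge\|A\|\,\|H_r^{\mathsf T}v\|$ for a unit vector $v$ depending only on $A$. If the first bound were false, there would be integers $r_j\to\infty$ and unit vectors $v_j\to v$ with
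\begin{equation*}
\prob\Bigl[\|H_{r_j}^{\mathsf T}v_j\|<\|H_{r_j}\|/j\Bigr]>\delta .
\end{equation*}
Infinitely many of these events would occur with probability at least $\delta$. When they do, $v$ is orthogonal to the range of a limit point of $H_r/\|H_r\|$. This contradicts Theorem \ref{th:GR}. The second bound is the first one for the transposed matrices.

{\it A deterministic estimate.} There is an $\eta\in(0,1)$ with the following property. If $B,B',M,M'\in\Gamma$ satisfy
\begin{eqnarray}
s_{p+1}(B)\le\eta\|B\|,\qquad&&s_{p+1}(B')\le\eta\|B'\|,\nonumber\\
\theta(B,M,B')\ge\varepsilon^2,\qquad&&\theta(B',M',B)\ge\varepsilon^2,
\label{hyp}
\end{eqnarray}
then
\begin{equation}
\rho(BMB'M')\ge\eta\,\|B\|\,\|M\|\,\|B'\|\,\|M'\|.
\label{cycle}
\end{equation}
Otherwise we could let $\eta\downarrow0$, normalise the four matrices, and pass to a limit. We would obtain $B,B',M,M'\in\overline{\Gamma}$ such that $B$ and $B'$ have rank $p$, the products $BMB'$ and $B'M'B$ are non--zero, and $\rho(BMB'M')=0$. The two non--zero products lie in $\overline{\Gamma}$, so they have rank $p$ by minimality of $p$. Hence $B'M'$ maps the range of $B$ bijectively onto that of $B'$, and $BM$ maps the latter bijectively onto the former. Thus $BMB'M'$ restricts to an automorphism of the range of $B$, and its spectral radius cannot vanish.

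By Theorem \ref{th:GR}, $s_{p+1}(H_r)/\|H_r\|\to0$ a.s. We can therefore fix $r$ so large that (\ref{align}) holds and $\prob[s_{p+1}(G_r)>\eta\|G_r\|]\le\delta$.

{\it Counting.} We may assume that $J:=\lfloor\ell/(2r)\rfloor\ge1$, since smaller values of $\ell$ are covered by enlarging $C$. Write
\begin{equation*}
G_\ell=B_1\cdots B_J\,B_1'\cdots B_J'\,Q,
\end{equation*}
where each $B_j$ and $B_k'$ is a product of $r$ consecutive factors and $Q$ collects the remaining ones. For every pair $(j,k)$ the matrix $G_\ell A$ is conjugate to $B_jM_{jk}B_k'M_{jk}'$, with
\begin{eqnarray*}
M_{jk}&:=&B_{j+1}\cdots B_J\,B_1'\cdots B_{k-1}',\\
M_{jk}'&:=&B_{k+1}'\cdots B_J'\,Q\,A\,B_1\cdots B_{j-1}.
\end{eqnarray*}
Consider the following six conditions on $(j,k)$:
\begin{eqnarray*}
\fl s_{p+1}(B_j)\le\eta\|B_j\|,\qquad\theta(B_j,M_{jk})\ge\varepsilon,\qquad\theta(M_{jk}',B_j)\ge\varepsilon,\\
\fl s_{p+1}(B_k')\le\eta\|B_k'\|,\qquad\theta(B_jM_{jk},B_k')\ge\varepsilon,\qquad\theta(B_k',M_{jk}'B_j)\ge\varepsilon.
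\end{eqnarray*}
Fix $k$ and condition on $B_1',\ldots,B_J'$ and $Q$. The three conditions in the first line involve, respectively, only $B_j$, only $B_j,\ldots,B_J$, and only $B_1,\ldots,B_j$. We reveal the $B_j$'s in decreasing order for the second condition, and in increasing order for the other two. By the choice of $r$, a given condition then fails at $j$ with conditional probability at most $\delta$, whatever has been revealed before. So it fails on a prescribed set of $n$ indices with probability at most $\delta^n$. It fails for $J/6$ or more values of $j$ with probability at most $2^J\delta^{J/6}=2^{-J}$.

The same argument applies to the second line when $j$ is fixed and we condition on $B_1,\ldots,B_J$ and $Q$. Indeed, those conditions involve only $B_k'$, only $B_1',\ldots,B_k'$, and only $B_k',\ldots,B_J'$, respectively.

Outside an event of probability at most $6J2^{-J}$, each of the six conditions therefore fails for fewer than $J^2/6$ pairs, and some pair satisfies them all. For this pair (\ref{hyp}) holds, because $\theta(B,M,B')=\theta(B,M)\,\theta(BM,B')$ and $\theta(B',M',B)=\theta(M',B)\,\theta(B',M'B)$. From (\ref{cycle}) and (\ref{inverse}) we conclude that
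\begin{equation*}
\rho(G_\ell A)\ge\eta\|M_{jk}'\|\ge\eta\,\ee^{-(d-1)\sigma_{0,\ell}}\|A\|.
\end{equation*}
Since $\sigma_{0,\ell}\ge1$, the factor $\eta$ can be absorbed in the exponential.

\section{Proof of Lemma 2}
\label{app:2}

We first show that there are constants $L\ge1$ and $c>0$ such that, for all $x\le y\le z$ and $\ell\ge1$,
\begin{equation}
\prob\Bigl[D(x,y,z)>L\min\{\sigma_{y-\ell,y},\sigma_{y,y+\ell}\}\Bigr]\le L\ee^{-c\ell}.
\label{window}
\end{equation}
For any non--zero matrices $A_-$ and $A_+$ there is a $Z\in\Gamma$ with $A_-ZA_+\ne0$, because the images of the range of $A_+$ under $\Gamma$ span $\mathbb{R}^d$. By compactness, there are a finite set $\mathcal{Z}\subset\Gamma$ and a number $\kappa>0$ such that, for all $A_-$ and $A_+$,
\begin{equation*}
\max_{Z\in\mathcal{Z}}\frac{\|A_-ZA_+\|}{\|Z\|}\ge\kappa\,\|A_-\|\,\|A_+\|.
\end{equation*}

Consider the window that precedes $y$. If $y-x\le\ell$, then (\ref{inverse}) gives $D(x,y,z)\le d\ln\|G_{x,y}\|\le d\,\sigma_{y-\ell,y}$. If $y-x>\ell$, write $G_{x,z}=A_+WA_-$ with $A_+:=G_{y,z}$, $W:=G_{y-\ell,y}$, and $A_-:=G_{x,y-\ell}$. We condition on $A_\pm$ and pick a maximiser $Z\in\mathcal{Z}$. By Lemma \ref{lem:1}, outside an event of probability at most $C\ee^{-c\ell}$,
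\begin{equation*}
\|A_+WA_-\|\ge\frac{\rho(WA_-ZA_+)}{\|Z\|}\ge\kappa\,\ee^{-C\sigma_{y-\ell,y}}\|A_-\|\,\|A_+\|.
\end{equation*}
The first inequality holds because $WA_-ZA_+$ is conjugate to $ZA_+WA_-$. As $\ln\|W\|\le\sigma_{y-\ell,y}$, we get $D(x,y,z)\le(C+1+|\ln\kappa|)\,\sigma_{y-\ell,y}$. The window that follows $y$ is treated in the same way, with $A_+:=G_{y+\ell,z}$, $W:=G_{y,y+\ell}$, and $A_-:=G_{x,y}$. This proves (\ref{window}).

Write $D:=D(x,y,z)$ and let $\Lambda$ be the least $\ell\ge1$ with $D\le L\min\{\sigma_{y-\ell,y},\sigma_{y,y+\ell}\}$. It is finite because both sums are at least $\ell$. We bound $\prob[D>t,\Lambda=\ell]$ in two ways. By (\ref{window}) it is at most $L\ee^{-c(\ell-1)}$. By the independence of the two windows it is at most
\begin{equation*}
\prob[L\sigma_{0,\ell}>t]^2\le\ell^2\,\prob[L\ell\,\xi_1>t]^2 .
\end{equation*}
Multiplying the first bound to the power $1/4$ by the second to the power $3/4$ and summing, we obtain
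\begin{equation}
\prob[D>t]\le\sum_{\ell=1}^\infty w_\ell\,\prob[L\ell\,\xi_1>t]^{3/2},
\label{tail}
\end{equation}
where the weights $w_\ell:=L^{1/4}\ee^{-c(\ell-1)/4}\ell^{3/2}$ decay exponentially.

Since $\prob[L\ell\,\xi_1>t]\le(L\ell)^qU_q(t)$, the bound on $V_\infty$ follows from (\ref{tail}). Integrating (\ref{tail}) and rescaling the variable in each term, we also get
\begin{equation*}
V_q(t)\le\Biggl(\sum_{\ell=1}^\infty w_\ell(L\ell)^q\Biggr)\frac{1}{t^q}\int_0^tq\,u^{q-1}\,\prob[\xi_1>u]^{3/2}\,\rmd u,
\end{equation*}
whereas
\begin{equation*}
U_q(t)=\frac{1}{t^q}\int_0^tq\,u^{q-1}\,\prob[\xi_1>u]\,\rmd u .
\end{equation*}
This gives the bound on $V_q$. If $\att[X_1^q]=\infty$, the last integral diverges as $t\uparrow\infty$. The ratio of the two integrands is $\prob[\xi_1>u]^{1/2}$, which tends to zero, and hence so does the ratio of the two integrals.

\section{Proof of Lemma 3}
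\label{app:3}

We use the Efron--Stein inequality in the following form (\cite{BLM}, Theorem 3.1). If $f$ and $f_1,\ldots,f_n$ are bounded functions of $n$ independent variables and $f_j$ does not depend on the $j$th one, then
\begin{equation*}
\att\bigl[|f-\att[f]|^2\bigr]\le\sum_{j=1}^n\att\bigl[|f-f_j|^2\bigr].
\end{equation*}
Complex functions are covered by adding the bounds for the real and imaginary parts. Mathieu and Sisto \cite{MS} used this inequality to bound variances of random walks on groups. Since $\Delta_n$ may have no moment, we apply it to a complex exponential of $\Delta_n$.

For $1\le j\le n$ set
\begin{eqnarray*}
Y_j&:=&D(0,j,n)+D(0,j-1,j)\\
&=&\ln\|G_{j,n}\|+X_j+\ln\|G_{j-1}\|-\ln\|G_n\|.
\end{eqnarray*}
Then $\Delta_n-Y_j$ does not depend on $g_j$. With $f:=\ee^{\rmi\zeta\Delta_n}$ and $f_j:=\ee^{\rmi\zeta(\Delta_n-Y_j)}$ we find, for $|\zeta|\le2/t$,
\begin{equation*}
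1-\bigl|\att[\ee^{\rmi\zeta\Delta_n}]\bigr|^2\le4\sum_{j=1}^n\att\bigl[\min\{(Y_j/t)^2,1\}\bigr]\le16\,nV_2(t).
\end{equation*}
Let $\widetilde\Delta_n$ be an independent copy of $\Delta_n$. The standard symmetrisation and truncation inequalities give
\begin{eqnarray}
\prob[|\Delta_n-m_n|>t]&\le&2\,\prob[|\Delta_n-\widetilde\Delta_n|>t]\nonumber\\
&\le&t\int_{-2/t}^{2/t}\Bigl(1-\bigl|\att[\ee^{\rmi\zeta\Delta_n}]\bigr|^2\Bigr)\rmd\zeta\le64\,nV_2(t).
\label{single}
\end{eqnarray}

We pass to the maximum by Ottaviani's argument. Put $\beta:=64NV_2(t)$. We may assume that $\beta<1/5$, since otherwise there is nothing to prove. For $1\le n\le N$ we have
\begin{equation}
\Delta_N=\Delta_n+\Delta_n'+D(0,n,N),
\label{split}
\end{equation}
where $\Delta_n':=S_N-S_n-\ln\|G_{n,N}\|$ is independent of $g_1,\ldots,g_n$ and distributed as $\Delta_{N-n}$. By (\ref{single}) and the bound $V_\infty\le V_2$, each of the four quantities
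\begin{equation*}
|\Delta_N-m_N|,\qquad|\Delta_n-m_n|,\qquad|\Delta_n'-m_{N-n}|,\qquad D(0,n,N)
\end{equation*}
exceeds $t$ with probability at most $\beta$. There is thus a sample for which none of them does, and (\ref{split}) shows that $|m_N-m_n-m_{N-n}|\le4t$.

Let $\tau$ be the first $n$ with $|\Delta_n-m_n|>7t$. If $\tau=n\le N$ and $|\Delta_n'-m_{N-n}|\le t$, then (\ref{split}) forces either $|\Delta_N-m_N|>t$ or $D(0,n,N)>t$. Summing over $n$ and using independence, we obtain
\begin{equation*}
(1-\beta)\,\prob[\tau\le N]\le\beta+NV_2(t)\le2\beta .
\end{equation*}
Hence $\prob[\tau\le N]\le5\beta=320\,NV_2(t)$.

\section*{References}

\begin{thebibliography}{99}

\bibitem{Bellman} Bellman R 1954 Limit theorems for non-commutative operations I {\it Duke Math. J.} {\bf 21} 491--500

\bibitem{FK} Furstenberg H and Kesten H 1960 Products of random matrices {\it Ann. Math. Statist.} {\bf 31} 457--69

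\bibitem{Oseledets} Oseledets V I 1968 A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems {\it Trans. Moscow Math. Soc.} {\bf 19} 197--231

\bibitem{AS} Aoun R and Sert C 2021 Law of large numbers for the spectral radius of random matrix products {\it Amer. J. Math.} {\bf 143} 995--1010

\bibitem{Peneau1} P\'eneau A 2024 Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions {\it Preprint} arXiv:2402.05751

\bibitem{LePage} Le Page E 1982 Th\'eor\`emes limites pour les produits de matrices al\'eatoires {\it Probability Measures on Groups (Lecture Notes in Mathematics} vol 928) (Berlin: Springer) pp 258--303

\bibitem{BQ} Benoist Y and Quint J-F 2016 Central limit theorem for linear groups {\it Ann. Probab.} {\bf 44} 1308--40

\bibitem{HH} Hennion H and Herv\'e L 2008 Stable laws and products of positive random matrices {\it J. Theoret. Probab.} {\bf 21} 966--81

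\bibitem{Gouezel} Gou\"ezel S 2022 Exponential bounds for random walks on hyperbolic spaces without moment conditions {\it Tunisian J. Math.} {\bf 4} 635--71

\bibitem{Peneau2} P\'eneau A, Convergence to stable laws for products of random matrices {\it Preprint}

\bibitem{Choi} Choi I 2023 Central limit theorem and geodesic tracking on hyperbolic spaces and Teichm\"uller spaces {\it Adv. Math.} {\bf 431} 109236

\bibitem{Feller46} Feller W 1946 A limit theorem for random variables with infinite moments {\it Amer. J. Math.} {\bf 68} 257--62

\bibitem{CR} Chow Y S and Robbins H 1961 On sums of independent random variables with infinite moments and ``fair'' games {\it Proc. Natl Acad. Sci. USA} {\bf 47} 330--5

\bibitem{Zamparo} Zamparo M 2017 Apparent multifractality of self-similar L\'evy processes {\it Nonlinearity} {\bf 30} 2592

\bibitem{BL} Bougerol P and Lacroix J 1985 {\it Products of Random Matrices with Applications to Schr\"odinger Operators} (Boston: Birkh\"auser)

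\bibitem{GR} Guivarc'h Y and Raugi A 1985 Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence {\it Z. Wahrsch. Verw. Gebiete} {\bf 69} 187--242

\bibitem{Feller} Feller W 1971 {\it An Introduction to Probability Theory and Its Applications} vol II, 2nd edn (New York: Wiley)

\bibitem{BLM} Boucheron S, Lugosi G and Massart P 2013 {\it Concentration Inequalities} (Oxford: Oxford University Press)

\bibitem{MS} Mathieu P and Sisto A 2020 Deviation inequalities for random walks {\it Duke Math. J.} {\bf 169} 961--1036

\end{thebibliography}

\end{document}
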